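\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\pf}{\noindent\textbf{Proof. }}

\title{KPP reaction-diffusion systems with loss near the wall of a cylinder: convergence of all traveling fronts in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the traveling fronts of a KPP thermo-diffusive system in a cylinder, with a shear flow and an arbitrary Lewis number, when the heat loss concentrates near the boundary. Giletti proved that the minimal speeds tend to that of the Robin problem and that, in dimension 2, some particular fronts converge locally. He left the general case open. We show that, in any dimension, every sequence of fronts whose speeds have a positive limit converges uniformly on the whole cylinder, up to translation and extraction. The result covers the critical speed, nonlinear losses, and layers which produce a Dirichlet condition. We also obtain a rate of optimal order for the minimal speeds, the exact set of speeds of the limiting problems and, for linear losses, a necessary and sufficient condition for convergence. The proofs rest on a priori estimates which do not depend on the size of the loss near the boundary.
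\end{abstract}

\section{Introduction and main results}

\subsection*{The models and their background}

Let $\omega$ be a smooth bounded connected open subset of $\R^{d-1}$, $d\ge2$, let $\Omega=\R_x\times\omega_y$, and let $n$ be the outer unit normal. A flame moving along $\Omega$ with speed $c$, in a shear flow $(u(y),0)$, is described in its own frame by a temperature $T$ and a fuel concentration $Y$ such that
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\Delta T+(c-u(y))T_x+f(y,T)Y-V(y)g(T)=0,\\[3pt]
\Le^{-1}\Delta Y+(c-u(y))Y_x-f(y,T)Y=0
\end{array}\right.\quad\mbox{in }\Omega,
\end{equation}
\begin{equation}\label{bc}
\partial_nT+q(y)g(T)=0,\qquad\partial_nY=0\quad\mbox{on }\partial\Omega,
\end{equation}
and, uniformly in $y$,
\begin{equation}\label{inf}
T(+\infty,\cdot)=0,\qquad Y(+\infty,\cdot)=1,\qquad T_x(-\infty,\cdot)=Y_x(-\infty,\cdot)=0.
\end{equation}
Here $\Le>0$ is the Lewis number. Heat is lost in the volume at the rate $V$ and through the wall at the rate $q$. We allow $q=\infty$, which stands for the condition $T=0$ on $\partial\Omega$. The same equations model the invasion of a prey $Y$ by a predator $T$.

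Fronts with a linear loss through the wall were constructed by Berestycki, Hamel, Kiselev and Ryzhik \cite{BHKR} for $\Le=1$, and by Hamel and Ryzhik \cite{HR1} for every $\Le$. The problem without loss is treated in \cite{HR2}, and losses in the volume were studied by Giletti \cite{G1}.

A volume loss confined to a thin layer along the wall should act as a loss through the wall. For elliptic equations in bounded domains, results of this kind are due to Arrieta, Jim\'enez-Casas and Rodr\'iguez-Bernal \cite{AJR}. For fronts, the question was taken up by Giletti \cite{G2,G3}. The system has no comparison principle and the domain is unbounded, so that a sequence of fronts might blow up, fade away, or split into several waves which drift apart. We prove that none of this happens.

\subsection*{Assumptions, notations and known results}

The flow $u\in C^{0,\alpha}(\overline\omega)$ satisfies $\int_\omega u=0$. The functions $f\in C^1(\overline\omega\times[0,\infty))$ and $g\in C^1([0,\infty))$ are of class $C^{1,\alpha}$ in $s$ near $s=0$, uniformly in $y$. Setting $a(y)=\partial_sf(y,0)$, we assume that, for $s>0$,
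\begin{equation}\label{fg}
\begin{array}{c}
f(y,0)=0<f(y,s)\le a(y)s,\qquad\partial_sf\ge0,\qquad f(\cdot,+\infty)=+\infty,\\[3pt]
g(0)=0,\qquad g'(0)=1,\qquad g(s)\ge s.
\end{array}
\end{equation}
The hypotheses on $u$ and $f$ are those of \cite{G2}. Besides $g(s)=s$, one may take the radiation law $g(s)=((s+T_0)^4-T_0^4)/(4T_0^3)$ with $T_0>0$. We write $a_0=\min a>0$ and $a_1=\max a$.

A \emph{loss} is a pair $m=(V,q)$, where $0\le V\in L^\infty(\omega)$, and either $0\le q\in C^1(\partial\omega)$ or $q=\infty$. A \emph{front} is a solution of (\ref{sys})--(\ref{inf}) which belongs to $W^{2,p}_{loc}(\overline\Omega)$ for all $p<\infty$, with $T>0$ and $0<Y<1$ in $\Omega$. We do not assume that $T$ is bounded.

For $\lambda\in\R$ and $\theta\in[0,1]$, let $\mu_m(\lambda,\theta)$ be the principal eigenvalue of
\begin{equation}\label{eig}
-\Delta\phi-\lambda u\phi+(V-\theta a)\phi=\mu\phi\ \mbox{ in }\omega,\qquad\partial_n\phi+q\phi=0\ \mbox{ on }\partial\omega,
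\end{equation}
and let $\phi_m^{\lambda,\theta}$ be the positive eigenfunction with unit $L^2$ norm. It is the only nonnegative minimizer in
\begin{equation}\label{var}
\mu_m(\lambda,\theta)=\min_{v\in H^1(\omega),\ \|v\|_2=1}\ \int_\omega\big(|\nabla v|^2+(V-\lambda u-\theta a)v^2\big)+\int_{\partial\omega}qv^2.
\end{equation}
When $q=\infty$, the space in (\ref{var}) is $H^1_0(\omega)$, and all boundary integrals containing $q$ are omitted, here and below. By (\ref{var}), $\mu_m$ is concave and $\|u\|_\infty$-Lipschitz in $\lambda$, and
\begin{equation}\label{mono}
a_0(\theta'-\theta)\le\mu_m(\lambda,\theta)-\mu_m(\lambda,\theta')\le a_1(\theta'-\theta)\quad\mbox{for }\theta\le\theta'.
\end{equation}
If $\mu_m(0,1)<0$, we set
$$c_m^*=\min_{\lambda>0}\frac{\lambda^2-\mu_m(\lambda,1)}{\lambda}.$$
The following result is the only one on fronts that we use without proof. It is needed for Corollary \ref{cor} alone.

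\begin{theorem}[{\cite[Theorem 2(a)]{G1}}]\label{known}
Let $m=(V,0)$ with $V\in C^1(\overline\omega)$, $V\not\equiv0$ and $\mu_m(0,1)<0$. If $g(s)/s$ is bounded, there is a front for each speed $c>\max(0,c_m^*)$.
\end{theorem}

Consider now a sequence of losses $(V_k,0)$ and a loss $(0,q)$ with $q\not\equiv0$. We replace the index $m$ by $k$ and by $q$ respectively. The concentration near the wall is expressed by the existence of $\varepsilon_k\to0^+$ such that
\begin{equation}\label{layer}
\tau_k:=\sup_{\omega\setminus\omega_k}V_k\to0,\qquad\mbox{where }\omega_k=\{y\in\omega:\ \mathrm{dist}(y,\partial\omega)<\varepsilon_k\}.
\end{equation}
The strength of the layer at $\sigma\in\partial\omega$ is
$$q_k(\sigma)=\int_0^{\varepsilon_k}V_k(\sigma-sn(\sigma))\,ds.$$

In \cite{G2} it is assumed that $\varepsilon_k\|V_k\|_\infty$ is bounded, that $q_k$ tends uniformly to a constant $q>0$, and that $\mu_q(0,1)<0$. Theorem 1.2 there gives $c_k^*\to c_q^*$. Theorem 1.3 there concerns $g(s)=s$ and a fixed speed $c>c_q^*$. It gives the convergence of a subsequence of fronts, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, provided the temperatures obey exponential bounds from above and from below with constants independent of $k$. These bounds are verified when $d=2$, for the fronts constructed in \cite{G1}. The general case is stated as open, and we know of no later progress on it.

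\subsection*{Main results}

We consider two regimes, with no restriction on $\|V_k\|_\infty$:
\begin{itemize}
\item[(R)] $q$ is finite, and $q_k$ is bounded and tends to $q$ weakly-$*$ in $L^\infty(\partial\omega)$;
\item[(D)] $q=\infty$, and $q_k\to+\infty$ almost everywhere on $\partial\omega$.
\end{itemize}
We begin with the minimal speeds.

\begin{theorem}\label{speeds}
Assume $(\ref{layer})$ and either {\rm(R)} or {\rm(D)}. Then $\mu_k\to\mu_q$ locally uniformly, and $\phi_k^{\lambda,\theta}\to\phi_q^{\lambda,\theta}$ in $H^1(\omega)$. If $\mu_q(0,1)<0$, then $c_k^*\to c_q^*$ and, in case {\rm(R)}, for large $k$,
$$|c_k^*-c_q^*|\le C\big(\varepsilon_k+\tau_k+\|q_k-q\|_{L^1(\partial\omega)}\big).$$
\end{theorem}

The order $\varepsilon_k$ cannot be improved, see Remark \ref{sharp}. Our main theorem settles the case left open in \cite{G2}.

\begin{theorem}\label{main}
Let $d\ge2$. Assume $(\ref{layer})$, either {\rm(R)} or {\rm(D)}, and $\mu_q(0,1)<0$. Let $(T_k,Y_k)$ be any fronts for the losses $(V_k,0)$, with speeds $c_k\to c\in(0,\infty)$. For large $k$, $T_k$ attains its maximum, and we translate the front so that this occurs on $\{x=0\}$.

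Then there is a front $(T,Y)$ with speed $c$ for the loss $(0,q)$ such that, along a subsequence,
\begin{equation}\label{cv1}
\|T_k-T\|_{L^1(\Omega)}+\|Y_k-Y\|_{W^{1,\infty}(\Omega)}\to0,
\end{equation}
\begin{equation}\label{cv2}
\|T_k-T\|_{L^\infty(\Omega)}+\|T_k-T\|_{H^1(\Omega)}\to0.
\end{equation}
In case {\rm(R)}, $T_k\to T$ also in $C^{0,\gamma}(\overline\Omega)$ for every $\gamma<1$. No translation is needed if $\liminf_k\max_{\overline\omega}T_k(x_0,\cdot)>0$ for some $x_0$.
\end{theorem}

\begin{remark}
The norms are taken on the whole cylinder. In particular the peak temperatures and the leftover concentrations $Y_k(-\infty)$ converge. In case {\rm(R)}, $T_k$ cannot converge in $C^1$, since $\partial_nT_k=0$ and $\partial_nT\not\equiv0$. As in \cite{G2} we have to extract a subsequence, because we do not prove that the limiting front is unique.
\end{remark}

\begin{corollary}\label{cor}
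Let $q\not\equiv0$ be finite or infinite, with $\mu_q(0,1)<0$. There is a front with speed $c$ for the loss $(0,q)$ if and only if $c>0$ and $c\ge c_q^*$.
\end{corollary}

For linear Robin conditions, the necessity part and the existence for $c>\max(0,c_q^*)$ come from \cite{BHKR,HR1}. Critical fronts were obtained in related settings in \cite{HR2} and in \cite[Theorem 2(b)]{G1}, the latter under the condition $\sup_{\lambda\in\R}(\mu_m(\lambda,1)-\lambda^2)<0$, which is not needed here. We know of no earlier result for nonlinear or Dirichlet conditions with an arbitrary Lewis number.

For linear losses, the hypotheses on the layer can be replaced by a condition which is also necessary. It involves neither $f$, nor $u$, nor $\Le$.

\begin{theorem}\label{iff}
Let $g(s)=s$, let $q\not\equiv0$ be finite with $\mu_q(0,1)<0$, and assume only that $V_k\to0$ locally uniformly in $\omega$.

$(a)$ If $\phi_k^{0,0}\to\phi_q^{0,0}$ in $L^2(\omega)$, then $c_k^*\to c_q^*$. Moreover, any sequence of fronts with speeds $c_k\to c>0$, translated as in Theorem $\ref{main}$, has a subsequence which converges in the sense of $(\ref{cv1})$ to a front with speed $c$ for the loss $(0,q)$.

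$(b)$ Conversely, if one sequence of fronts for the losses $(V_k,0)$, with speeds $c_k\to c$, converges in $L^1_{loc}(\overline\Omega)$ to a front with speed $c$ for the loss $(0,q)$, then $\phi_k^{0,0}\to\phi_q^{0,0}$ in $L^2(\omega)$.
\end{theorem}

The convergence of the fronts follows from the estimates below. Fix $\kappa\in(0,1)$ and a locally bounded function $\overline V:\omega\to[0,\infty)$, which may blow up at any rate near $\partial\omega$. Let $\mathcal F$ be the set of all the fronts whose speed $c$ and loss $m=(V,q)$ satisfy
\begin{equation}\label{class}
\kappa\le c\le\kappa^{-1},\qquad V\le\overline V,\qquad\mu_m(0,0)\ge\kappa,\qquad\mu_m(0,1)\le-\kappa.
\end{equation}

\begin{theorem}\label{apriori}
Each front in $\mathcal F$ satisfies $c\ge c_m^*$ and $T(-\infty,\cdot)=0$, and $Y(-\infty,\cdot)$ is a constant $Y_\infty$. After a translation which places the maximum of $T$ on $\{x=0\}$,
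$$C^{-1}\le\max T\le C,\qquad T\le Ce^{-\beta x},\qquad Y\ge C^{-1},$$
and, for all $R\ge0$,
\begin{equation}\label{tails}
\int_{|x|\ge R}T+\sup_{|x|\ge R}\big(T+|\nabla Y|\big)+\sup_{x\ge R}|Y-1|+\sup_{x\le-R}|Y-Y_\infty|\le\epsilon(R),
\end{equation}
where $\epsilon(R)\to0$ as $R\to\infty$. The constants $C,\beta>0$ and the function $\epsilon$ depend only on $\omega,u,\Le,f,g,\kappa$ and $\overline V$.
\end{theorem}

\subsubsection*{Plan of the paper}

Section \ref{s2} contains the proof of Theorem \ref{speeds}, which follows the variational scheme of \cite{G2}.

Theorem \ref{apriori} is proved in Section \ref{s3}. Two obstacles are pointed out in \cite{G2}: there is neither a uniform bound on $T$ nor a uniform Harnack inequality. We bound $T$ by a duality argument which uses only the sign of the loss, and we show that $\max_yT(x,y)$ does satisfy a uniform Harnack inequality. We then control the two tails. The balance identities for $Y$ and the positivity of $Y_\infty$ are known for a fixed loss \cite{HR1,G1}. The use of exponential weights ahead of the front is in the spirit of Diekmann and Kaper \cite{DK}, and the level $\theta^*$ used behind it is the analogue of the threshold of Kermack and McKendrick \cite{KM}.

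Section \ref{s4} is devoted to Theorem \ref{main} and Corollary \ref{cor}. In Section \ref{s5} we prove Theorem \ref{iff} by Tartar's method of oscillating test functions, as used by Cioranescu and Murat \cite{CM}.

We use freely the classical theory of elliptic equations with bounded coefficients \cite{GT,Li}: maximum principles, $W^{1,p}$ and $W^{2,p}$ estimates, and the Harnack inequality, in the interior or up to a Neumann boundary. We also use the local maximum principle in the following form. Let $S=\Omega$ or $S=\omega$. If $v\ge0$ satisfies $-\Delta v-b\cdot\nabla v\le Av$ in $S$ with $|b|\le A$, and $\partial_nv\le0$ on $\partial S$, then
\begin{equation}\label{lmp}
v(X)\le C(\omega,A)\,r^{-\dim S}\int_{S\cap B_r(X)}v\qquad\mbox{for }X\in\overline S,\ 0<r\le1.
\end{equation}
This applies to temperatures and to eigenfunctions whatever the loss, including $q=\infty$.

\section{Convergence of the eigenvalues and of the minimal speeds}\label{s2}

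\subsection{Two preliminary lemmas}

\begin{lemma}\label{leig}
Let $V\le\overline V$, $|\lambda|\le\Lambda$, $\theta\in[0,1]$ and $\phi=\phi_m^{\lambda,\theta}$. For each compact set $K\subset\omega$,
$$|\mu_m(\lambda,\theta)|+\|\phi\|_{H^1}+\|\phi\|_\infty+\int_\omega V\phi+\int_{\partial\omega}q\phi\le C,\qquad\min_K\phi\ge C_K^{-1}.$$
The constant $C$ depends only on $\omega,u,a,\Lambda,\overline V$, and $C_K$ depends also on $K$.
\end{lemma}

\pf A fixed test function in $C_c^\infty(\omega)$ bounds $\mu_m$ from above, and (\ref{var}) then bounds $|\mu_m|$ and $\|\phi\|_{H^1}$. The $L^\infty$ bound follows from (\ref{lmp}). The two integrals are bounded by integrating (\ref{eig}) over $\omega$; if $q=\infty$, one uses $\partial_n\phi\le0$. Finally, the $L^\infty$ bound gives $\int_{K'}\phi^2\ge1/2$ for a fixed compact set $K'\subset\omega$, and the interior Harnack inequality gives the lower bound. $\Box$

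\begin{lemma}\label{llayer}
Assume $(\ref{layer})$, and let $v_k\rightharpoonup v$ weakly in $H^1(\omega)$.

$(a)$ In case {\rm(R)}, we have for large $k$ and all $w\in H^1(\omega)$
\begin{equation}\label{trace}
\Big|\int_\omega V_kw-\int_{\partial\omega}q_kw\Big|\le C\int_{\omega_k}\big(|w|+|\nabla w|\big)+\tau_k\int_\omega|w|,
\end{equation}
and $\int_\omega V_kv_k\to\int_{\partial\omega}qv$.

$(b)$ In case {\rm(D)}, if $\int_\omega V_kv_k^2$ is bounded, then $v\in H^1_0(\omega)$.
\end{lemma}

\pf We use in $\omega_k$ the coordinates $y=\sigma-sn(\sigma)$, whose Jacobian $J(\sigma,s)$ is smooth and equals $1$ at $s=0$. By density, we may take $w\in C^1(\overline\omega)$. For $0<s<\varepsilon_k$,
$$|J(\sigma,s)w(\sigma-sn)-w(\sigma)|\le C\int_0^{\varepsilon_k}\big(|w|+|\nabla w|\big)(\sigma-tn)\,dt.$$
We multiply by $V_k(\sigma-sn)$ and integrate in $s$ and $\sigma$. Since $q_k$ is bounded, this gives (\ref{trace}). For $w=v_k$, the right-hand side of (\ref{trace}) is $O(\varepsilon_k^{1/2}+\tau_k)$. As the traces of $v_k$ converge strongly in $L^2(\partial\omega)$, part $(a)$ follows.

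For $(b)$ we start from
$$w(\sigma)^2\le2w(\sigma-sn)^2+2\varepsilon_k\int_0^{\varepsilon_k}|\nabla w|^2(\sigma-tn)\,dt.$$
Given $A>0$, we multiply by $V_k(\sigma-sn)\min(1,A/q_k(\sigma))$ and integrate:
$$\int_{\partial\omega}\min(q_k,A)\,w^2\le C\int_\omega V_kw^2+CA\varepsilon_k\int_\omega|\nabla w|^2.$$
Taking $w=v_k$ and letting $k\to\infty$, we see that $A\int_{\partial\omega}v^2$ is bounded independently of $A$. Hence the trace of $v$ is zero. $\Box$

\subsection{Convergence of $\mu_k$ to $\mu_q$}

We fix $(\lambda,\theta)$ and drop it from the notation. Lemma \ref{leig} applies with $\overline V=\sup_kV_k$. In (\ref{var}), take the test function $\phi_q$ in case (R), and test functions in $C_c^\infty(\omega)$ in case (D). This gives $\limsup\mu_k\le\mu_q$.

Consider any subsequence along which $\phi_k\rightharpoonup\phi$ in $H^1(\omega)$, so that $\phi\ge0$ and $\|\phi\|_2=1$. In case (R), the $L^\infty$ bound gives $\phi_k^2\rightharpoonup\phi^2$ in $H^1(\omega)$, hence $\int_\omega V_k\phi_k^2\to\int_{\partial\omega}q\phi^2$. In case (D), we have $\phi\in H^1_0(\omega)$ and $\int_\omega V_k\phi_k^2\ge0$. In both cases, since $\|\nabla\phi_k\|_2^2=\|\nabla\phi\|_2^2+\|\nabla(\phi_k-\phi)\|_2^2+o(1)$,
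$$\mu_k\ge\mathcal E(\phi)+\|\nabla(\phi_k-\phi)\|_2^2+o(1),$$
where $\mathcal E$ is the functional in (\ref{var}) for the loss $(0,q)$. As $\mathcal E(\phi)\ge\mu_q$, we obtain $\mu_k\to\mu_q$, $\phi=\phi_q$, and the strong convergence. The $\mu_k$ are uniformly Lipschitz, so they converge locally uniformly.

We now estimate the error in case (R). Let $e_k=\varepsilon_k+\tau_k+\|q_k-q\|_{L^1(\partial\omega)}$. The constants below are uniform for bounded $\lambda$. For $v=\phi_q$ or $v=\phi_k$, inequality (\ref{trace}) with $w=v^2$ gives
\begin{equation}\label{err}
\Big|\int_\omega V_kv^2-\int_{\partial\omega}qv^2\Big|\le Ce_k+C\int_{\omega_k}|\nabla v|.
\end{equation}
The function $\phi_q$ is positive and of class $C^1$ on $\overline\omega$. The choice $v=\phi_q$ thus gives $\mu_k\le\mu_q+Ce_k$. Next, write $\phi_k=\phi_qz$, where $z$ is bounded uniformly in $k$. Testing the equation of $\phi_q$ with $\phi_qz^2$, we get $\mathcal E(\phi_k)=\mu_q+\|\phi_q\nabla z\|_2^2$. By (\ref{err}) and the Cauchy--Schwarz inequality,
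$$\mu_k\ge\mu_q+\|\phi_q\nabla z\|_2^2-Ce_k-C\varepsilon_k^{1/2}\|\phi_q\nabla z\|_2\ge\mu_q-C'e_k.$$

\subsection{Convergence of the minimal speeds}\label{s23}

Assume that $\mu_q(0,1)<0$. For large $k$, the quotient $(\lambda^2-\mu_k(\lambda,1))/\lambda$ differs from $\lambda+|\mu_k(0,1)|/\lambda$ by at most $\|u\|_\infty$, and the same holds for $\mu_q$. All these quotients therefore attain their minima in a fixed compact interval $I\subset(0,\infty)$, and
$$|c_k^*-c_q^*|\le C\max_{\lambda\in I}|\mu_k(\lambda,1)-\mu_q(\lambda,1)|.$$
This ends the proof of Theorem \ref{speeds}. $\Box$

\begin{remark}\label{sharp}
Take $\omega=(-1,1)$, $u=0$, $a$ and $q$ constant, and $V_k=(q/\varepsilon_k)\mathbf 1_{\omega_k}$, so that $e_k=\varepsilon_k$. Then $c_q^*=2\sqrt{a-\ell^2}$ and $c_k^*=2\sqrt{a-\ell_k^2}$, where $\ell\in(0,\pi/2)$, $\ell\tan\ell=q$, $\ell_k\to\ell$ and
$$\ell_k\tan\big(\ell_k(1-\varepsilon_k)\big)=\xi_k\tanh(\xi_k\varepsilon_k),\qquad\xi_k^2=q/\varepsilon_k-\ell_k^2.$$
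Expanding both sides gives $\ell_k\tan\ell_k=q+\frac23q^2\varepsilon_k+O(\varepsilon_k^2)$. Thus $c_q^*-c_k^*$ is exactly of order $\varepsilon_k$.
\end{remark}

\section{Uniform estimates on the fronts}\label{s3}

This section contains the proof of Theorem \ref{apriori}. The constants depend only on the data listed there, and on their subscripts. We set
$$F=f(y,T)Y,\qquad M(x)=\max_{\overline\omega}T(x,\cdot),$$
$$\mathcal L=\Delta+(c-u)\partial_x,\qquad\mathcal L^*=\Delta-(c-u)\partial_x,\qquad\mathcal P=\Le^{-1}\Delta+(c-u)\partial_x.$$

\subsection{A bound on $T$ which is independent of the loss}

\begin{lemma}\label{lfuel}
Any front satisfies $c>0$ and $\int_\Omega F\le2\int_\omega|c-u|$. Moreover, if $c>0$, any solution of $\mathcal PY=0$ in $\Omega$, with $\partial_nY=0$ and $0\le Y\le1$, is constant.
\end{lemma}

\pf In both situations we have, with $F=0$ in the second one,
\begin{equation}\label{PY}
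\mathcal PY=F\ge0,\qquad\mathcal P(Y^2/2)=FY+\Le^{-1}|\nabla Y|^2.
\end{equation}
Let $\zeta\in C_c^\infty(\R)$ equal $1$ near $0$ and be monotone on each half-line. We multiply (\ref{PY}) by $\zeta(x/R)$, move all derivatives onto this function, and let $R\to\infty$. This gives the bound on $\int F$, and $\nabla Y\in L^2(\Omega)$.

Hence there are $x_j^\pm\to\pm\infty$ such that $\nabla Y(x_j^\pm,\cdot)\to0$ in $L^2(\omega)$. By the Poincar\'e inequality, we may assume that $Y(x_j^\pm,\cdot)$ tends in $L^2(\omega)$ to a constant $Y^\pm\in[0,1]$. We integrate (\ref{PY}) between $x_j^-$ and $x_j^+$ and use $\int_\omega u=0$:
$$\int_\Omega F=c|\omega|(Y^+-Y^-),\qquad\int_\Omega\big(FY+\Le^{-1}|\nabla Y|^2\big)=\frac{c|\omega|}2\big((Y^+)^2-(Y^-)^2\big).$$
For a front, $F>0$ and $Y^+=1$, so that $c>0$. If $F=0$ and $c>0$, then $Y^+=Y^-$ and $\nabla Y=0$. $\Box$

\begin{lemma}\label{lsup}
There is a constant $\overline T$, depending only on $\omega,u,a_1$ and $\kappa$, such that $T\le\overline T$ for any front with speed $c\in[\kappa,\kappa^{-1}]$, whatever $V$, $q$ and $g$.
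\end{lemma}

\pf We have $-\mathcal LT\le F\le a_1T$ and $\partial_nT\le0$. By (\ref{lmp}),
\begin{equation}\label{Mloc}
M(x)\le C_0\int_{(x-1,x+1)\times\omega}T.
\end{equation}
Let $w$ solve $-\Delta w=u$ in $\omega$ with $\partial_nw=0$, which is possible because $\int_\omega u=0$. Given $x_0\in\R$, let $E=e^{\beta(x-x_0)}(1+\beta w(y))$. Then
$$-\mathcal L^*E=e^{\beta(x-x_0)}\big(c\beta+O(\beta^2)\big).$$
We fix $\beta>0$ so small that $\beta\|w\|_\infty\le1/2$ and $-\mathcal L^*E\ge\kappa\beta E/2$. The function $\Psi=E/(1+E)$ is increasing and concave in $E$. Therefore
$$0<\Psi<1,\qquad\partial_n\Psi=0,\qquad-\mathcal L^*\Psi\ge\frac{\kappa\beta}2\,\frac E{(1+E)^2}.$$
Let $\zeta_R(x)\in[0,1]$ equal $1$ on $[-R,R]$ and $0$ outside $[-R-1,R+1]$, with first and second derivatives bounded independently of $R$. Since $\partial_nT\le0$, Green's formula gives
$$-\int_\Omega T\,\mathcal L^*(\zeta_R\Psi)\le\int_\Omega F.$$
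The terms containing $\zeta_R'$ or $\zeta_R''$ vanish as $R\to\infty$. Indeed, on the right, $T\to0$ while $\Psi$ and $\Psi_x$ are bounded. On the left, $T=O(|x|)$ by (\ref{inf}), while $\Psi$ and $\Psi_x$ decay exponentially. It follows that $\int_{(x_0-1,x_0+1)\times\omega}T\le C\int_\Omega F$. We conclude by (\ref{Mloc}) and Lemma \ref{lfuel}. $\Box$

\subsection{A Harnack inequality between cross-sections}

From now on the front belongs to $\mathcal F$.

\begin{lemma}\label{lhar}
There is $\Lambda>0$ such that $M(t)\le e^\Lambda M(x)$ whenever $|t-x|\le1$. Moreover, $M(x)\le C_K\min_KT(x,\cdot)$ for all $x$ and each compact set $K\subset\omega$.
\end{lemma}

\pf By Lemma \ref{lsup}, $\mathcal LT+bT=0$ with $|b|\le a_1+C\overline V(y)$. Fix $y_0\in\omega$ and let $p(x)=T(x,y_0)$. The interior Harnack inequality gives $H_K\ge1$ such that
\begin{equation}\label{intH}
H_K^{-1}p(x)\le T(t,y)\le H_Kp(x)\qquad\mbox{for }|t-x|\le1,\ y\in K.
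\end{equation}
Let $H=H_{\{y_0\}}$. For $\delta>0$, the number $S_\delta=\sup_{\R}M/(p+\delta)$ is finite, and $M(t)\le S_\delta H(p(x)+\delta)$ for $|t-x|\le1$. Splitting the integral in (\ref{Mloc}) between $K$ and $\omega\setminus K$, we get
$$M(x)\le2C_0|\omega|H_K\,p(x)+2C_0|\omega\setminus K|\,HS_\delta\,(p(x)+\delta).$$
As $H$ does not depend on $K$, we can fix $K$ so that $2C_0|\omega\setminus K|H\le1/2$. Then $S_\delta\le4C_0|\omega|H_K$. Letting $\delta\to0$, we obtain $p\le M\le Cp$. Both assertions now follow from (\ref{intH}). $\Box$

\subsection{Integral estimates}

Let $|\lambda|\le\Lambda$, $\theta\in[0,1]$, $\phi=\phi_m^{\lambda,\theta}$ and
$$D(\lambda,\theta)=\lambda^2-c\lambda-\mu_m(\lambda,\theta).$$
The function $D$ is convex in $\lambda$ and increasing in $\theta$. By Lemmas \ref{leig} and \ref{lhar},
\begin{equation}\label{equiv}
C^{-1}M(x)\le\int_\omega T(x,y)\phi(y)\,dy\le CM(x).
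\end{equation}
For $\zeta\in C_c^2(\R)$, we multiply the equation of $T$ by $\zeta(x)e^{\lambda x}\phi(y)$. Green's formula and (\ref{eig}) give
\begin{equation}\label{id}
\begin{split}
\int_\Omega\zeta e^{\lambda x}\big(D(\lambda,\theta)T+F-\theta aT\big)\phi={}&\int_\R\zeta e^{\lambda x}G\\
&-\int_\Omega e^{\lambda x}\big(\zeta''+(2\lambda-c+u)\zeta'\big)T\phi,
\end{split}
\end{equation}
where
$$G(x)=\int_\omega V\,(g(T)-T)\,\phi+\int_{\partial\omega}q\,(g(T)-T)\,\phi\ \ge0.$$

\begin{lemma}\label{lint}
We have $\int_\R M\le C$, $M(\pm\infty)=0$ and $Y\ge C^{-1}$.
\end{lemma}

\pf Take $\lambda=\theta=0$ and $\zeta=\zeta_R$ in (\ref{id}). As $D(0,0)\le-\kappa$ and $T\le\overline T$, we get $\kappa\int_\Omega\zeta_RT\phi\le\int_\Omega F\phi+C$. By (\ref{equiv}) and Lemma \ref{lfuel}, $\int_\R M\le C$. Lemma \ref{lhar} then gives $M(\pm\infty)=0$.

The function $Y$ solves a linear Neumann problem with uniformly bounded coefficients. By the Harnack inequality and elliptic estimates, $W=\log Y$ satisfies $|\nabla W|\le C$. Hence, for all $x$ and all $y\in\omega$,
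$$\Phi(x):=\int_\omega\big(\Le^{-1}W_x+(c-u)W\big)(x,\cdot)=c|\omega|W(x,y)+O(1).$$
Besides, $\mathcal PW=f(y,T)-\Le^{-1}|\nabla W|^2\le a_1M$, so that $\Phi(x')-\Phi(x)\le C$ for $x<x'$. We let $x'\to+\infty$ and obtain $W\ge-C$. $\Box$

\medskip
We measure the progress of the reaction by the normalized flux of fuel
$$Z(x)=\frac1{c|\omega|}\int_\omega\big(\Le^{-1}Y_x+(c-u)Y\big)(x,y)\,dy.$$
It satisfies $c|\omega|Z'=\int_\omega F$. The quotient $f(y,s)/s$ extends to a positive continuous function on $\overline\omega\times[0,\overline T]$. Lemmas \ref{lhar} and \ref{lint} therefore give
\begin{equation}\label{Z}
C^{-1}M\le Z'\le CM.
\end{equation}

\begin{lemma}\label{lflat}
For all $\eta,R>0$ there is $\delta>0$, uniform in $\mathcal F$, such that $M(x)\le\delta$ implies
$$T+|\nabla Y|+|Y-Z(x)|\le\eta\quad\mbox{in }[x-R,x+R]\times\overline\omega.$$
\end{lemma}

\pf Otherwise the inequality fails at $x=0$ for a sequence of fronts in $\mathcal F$ with $M_j(0)\to0$. By Lemma \ref{lhar}, $T_j\to0$ locally uniformly in $\overline\Omega$. Along a subsequence, $c_j\to c>0$ and $Y_j$ converges in $C^1_{loc}(\overline\Omega)$. The limit is a constant by Lemma \ref{lfuel}, and $Z_j(0)$ tends to the same constant. This is a contradiction. $\Box$

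\medskip
Since $M(\pm\infty)=0$, it follows that $Z$ increases from $Y_\infty:=Z(-\infty)>0$ to $1$, and that $Y\to Y_\infty$ and $\nabla Y\to0$ uniformly as $x\to-\infty$.

\subsection{Exponential decay ahead of the front}

The next lemma is local. It uses no asymptotic expansion at $+\infty$, which is why the critical speed needs no separate treatment.

\begin{lemma}\label{ldouble}
For each $\eta>0$ there are $\delta>0$ and positive integers $L,R$, uniform in $\mathcal F$, with the following property. Let $\theta\in[0,1]$, and assume that $Y\ge\theta$ and $T\le\delta$ in $[x-R,x+R]\times\omega$.

$(a)$ If $D(\cdot,\theta)\ge\eta$ on $[-\Lambda,0]$, then $M(x-L)\ge2M(x)$.

$(b)$ If $D(\cdot,\theta)\ge\eta$ on $[0,\Lambda]$, then $M(x+L)\ge2M(x)$.
\end{lemma}

\pf Let $I=[x-R,x+R]$, and let $|\lambda|\le\Lambda$ be such that $D(\lambda,\theta)\ge\eta$. By (\ref{fg}),
$$\rho(\delta):=\sup_{y\in\overline\omega,\ 0<s\le\delta}\Big(a(y)-\frac{f(y,s)}s+\frac{g(s)}s-1\Big)\to0\quad\mbox{as }\delta\to0.$$
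Over $I$ we have $F-\theta aT\ge-\rho(\delta)T$ and, by Lemma \ref{leig}, $G\le C\rho(\delta)M$. Set $N(t)=e^{\lambda t}M(t)$. If $\delta$ is small enough in terms of $\eta$, then (\ref{equiv}) and (\ref{id}) give
\begin{equation}\label{coerc}
\int_\R\zeta N\le C_\eta\int_\R\big(|\zeta'|+|\zeta''|\big)N
\end{equation}
for all nonnegative $\zeta\in C^2(\R)$ supported in $I$.

Fix $\beta\in(0,1)$ with $C_\eta(\beta+\beta^2)\le1/2$. For $L\ge2$ and $[z-L,z+L]\subset I$, take $\zeta(t)=\zeta_{L-1}(t-z)/\cosh(\beta(t-z))$. Then
$$|\zeta'|+|\zeta''|\le(\beta+\beta^2)\zeta+Ce^{-\beta L}\,\mathbf 1_{\{L-1\le|t-z|\le L\}}.$$
The first term is absorbed in (\ref{coerc}). As $N$ varies at most by a factor $e^{2\Lambda}$ on unit intervals, we get
$$N(z)\le C_\eta'e^{-\beta L}\max\big(N(z-L),N(z+L)\big).$$
We fix an integer $L$ with $C_\eta'e^{-\beta L}\le1/2$, so that
\begin{equation}\label{three}
2M(z)\le\max\big(e^{-\lambda L}M(z-L),\ e^{\lambda L}M(z+L)\big).
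\end{equation}

In case $(a)$, this holds for every $\lambda\in[-\Lambda,0]$. The ratio $r(z)=M(z+L)/M(z)$ is at most $e^{\Lambda L}$, so we may choose $\lambda$ by $e^{-\lambda L}=\max(1,r(z))$. The second term in the maximum is then at most $M(z)$, and (\ref{three}) becomes
$$r(z-L)\le\tfrac12\max(1,r(z)).$$
Let $j$ be an integer with $2^j\ge e^{\Lambda L}$, and let $R=(j+1)L$. We apply the last inequality successively at $z=x+jL,\dots,x+L,x$. This gives $r(x)\le1$, and then $r(x-L)\le1/2$, which is $(a)$. Case $(b)$ follows in the same way, since (\ref{three}) is unchanged when $M$ is reflected about $x$ and $\lambda$ is replaced by $-\lambda$. $\Box$

\medskip
We first deduce that
\begin{equation}\label{root}
D(\lambda_1,1)\le0\quad\mbox{for some }\lambda_1\in(0,\Lambda],
\end{equation}
which implies $c\ge c_m^*$. Indeed $D(0,1)\ge\kappa$. If (\ref{root}) failed, there would be $\theta<1$ and $\eta>0$ such that $D(\cdot,\theta)\ge\eta$ on $[0,\Lambda]$. Part $(b)$ would give $M(x+L)\ge2M(x)$ for all large $x$, contradicting $M(+\infty)=0$.

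Let $\theta^*\in(0,1)$ be defined by $\mu_m(0,\theta^*)=0$, and set $\eta_0=\kappa/(2a_1)$. By (\ref{mono}) and (\ref{class}), $\theta^*\le1-2\eta_0$. For $\theta\in(\theta^*,1]$ we have $D(\lambda_1,\theta)\le0<D(0,\theta)$. By convexity,
$$D(\lambda,\theta)\ge D(0,\theta)\ge a_0(\theta-\theta^*)\qquad\mbox{for all }\lambda\le0.$$
Let $\eta\in(0,\eta_0]$. We combine Lemma \ref{ldouble}$(a)$, for $\theta=\theta^*+\eta/2$, with Lemma \ref{lflat}. This gives $\delta$ and $L$, depending on $\eta$, such that
\begin{equation}\label{grow}
Z(x)\ge\theta^*+\eta\ \mbox{ and }\ M(x)\le\delta\quad\Longrightarrow\quad M(x-L)\ge2M(x).
\end{equation}
As $M>0$ and $M(-\infty)=0$, the conclusion of (\ref{grow}) cannot hold for all very negative $x$. Hence $Y_\infty<\theta^*+\eta$ for each $\eta$, that is,
\begin{equation}\label{left}
Y_\infty\le\theta^*.
\end{equation}
We can thus define $x_\eta$ by $Z(x_\eta)=\theta^*+\eta$. Until the last paragraph of this section, we translate the front so that $x_{\eta_0}=0$.

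If $x\ge x_\eta$ and $M(x)\le e^{-\Lambda L}\delta$, then $M(x+L)\le\delta$, and (\ref{grow}) gives $M(x+L)\le M(x)/2$. Since $\int_\R M\le C$, there is such a point $x$ in $[x_\eta,x_\eta+C_\eta]$. By iteration and Lemmas \ref{lsup} and \ref{lhar},
\begin{equation}\label{decay}
M(x)\le C_\eta e^{-\beta_\eta(x-x_\eta)}\qquad\mbox{for all }x\in\R,
\end{equation}
where $\beta_\eta=(\log2)/L$. On the other hand, by (\ref{Z}),
$$\int_0^\infty M\ge C^{-1}(1-Z(0))\ge C^{-1}\eta_0.$$
We compare this lower bound with (\ref{decay}), first for $\eta_0$ and then for any $\eta$, and obtain
\begin{equation}\label{nontriv}
\max M\ge C^{-1},\qquad x_\eta\ge-C_\eta.
\end{equation}

\subsection{Uniform behavior behind the front}

It remains to exclude that a second wave burns some fuel far behind the first one. We claim that
\begin{equation}\label{claim}
Z(-R)-Y_\infty\to0\quad\mbox{as }R\to\infty,\mbox{ uniformly in }\mathcal F.
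\end{equation}

Let $\eta\in(0,\eta_0]$. By Lemmas \ref{lint} and \ref{lflat} and by (\ref{nontriv}), there is $s\in[-R_\eta,x_\eta]$, with $R_\eta$ uniform in $\mathcal F$, such that
\begin{equation}\label{sect}
T+|\nabla Y|+|Y-Z(s)|\le\eta\quad\mbox{in }[s-1,s+1]\times\overline\omega.
\end{equation}
We have $Z(s)\le\theta^*+\eta$. Since $\mathcal PY\ge0$, the maximum principle and (\ref{left}) give
\begin{equation}\label{Yup}
Y\le\theta^*+2\eta\quad\mbox{for }x\le s+1.
\end{equation}

We use (\ref{id}) with $\lambda=0$ and $\theta=\theta^*$, so that $D=0$. We take $\zeta\in[0,1]$ equal to $1$ on $(-\infty,s]$ and to $0$ on $[s+1,\infty)$, which is allowed because $M\in L^1(\R)$. As $F\le aTY$ and $G\ge0$,
$$\int_\Omega\zeta\,(\theta^*-Y)\,aT\phi\le C\int_s^{s+1}M\le C\eta.$$
By (\ref{Yup}) and Lemma \ref{lint}, the integral of the negative part is at most $C\eta$. Hence $\int_{x<s}(\theta^*-Y)_+T\phi\le C\eta$. The weight $\phi$ may be small near $\partial\omega$, but $\phi\ge C_K^{-1}$ on each compact set $K\subset\omega$. Outside $K$ we use $\int_\R M\le C$. Therefore
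\begin{equation}\label{burn}
\int_{x<s}(\theta^*-Y)_+F\le C|\omega\setminus K|+C_K\eta.
\end{equation}

The function $U=(Y-\theta^*)^2/2$ satisfies $\partial_nU=0$ and
$$\mathcal PU=(Y-\theta^*)F+\Le^{-1}|\nabla Y|^2\ge-(\theta^*-Y)_+F.$$
We integrate over $(-\infty,s)\times\omega$, and we evaluate the flux at $x=s$ by (\ref{sect}):
$$\frac{c|\omega|}2\Big((Y_\infty-\theta^*)^2-(Z(s)-\theta^*)^2\Big)\le C\eta+\int_{x<s}(\theta^*-Y)_+F.$$
With $b=Z(s)-Y_\infty\in[0,1]$, the difference of squares equals $b^2-2b(Z(s)-\theta^*)$, which is at least $b^2-2\eta$. By (\ref{burn}) and the monotonicity of $Z$,
$$\big(Z(-R)-Y_\infty\big)^2\le C|\omega\setminus K|+C_K\eta\qquad\mbox{for all }R\ge R_\eta.$$
Choosing first $K$ and then $\eta$, we obtain (\ref{claim}).

By (\ref{Z}), (\ref{claim}) and (\ref{decay}) with $\eta=\eta_0$, the integral $\int_{|x|\ge R}M$ tends to $0$ uniformly in $\mathcal F$. So does $\sup_{|x|\ge R}M$, by Lemma \ref{lhar}, and so does $1-Z(R)$, by (\ref{Z}). Lemma \ref{lflat} then gives (\ref{tails}). Finally, as $\max M\ge C^{-1}$, the maximum points of $M$ stay at a uniformly bounded distance from $0$. All the estimates thus remain valid with the normalization of Theorem \ref{apriori}, whose proof is complete. $\Box$

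\section{Convergence of all the fronts}\label{s4}

\subsection{Extraction of a non-trivial limit}\label{s41}

We turn to Theorem \ref{main}. In this subsection, the only properties of the losses that we use are that $V_k\to0$ locally uniformly in $\omega$ and that $\mu_k\to\mu_q$. Since $q\not\equiv0$, we have $\mu_q(0,0)>0>\mu_q(0,1)$. So (\ref{class}) holds for large $k$, with a fixed $\kappa$ and $\overline V=\sup_kV_k$, and Theorem \ref{apriori} applies. In particular, if $\liminf_k\max_{\overline\omega}T_k(x_0,\cdot)>0$ before translation, the translations are bounded by (\ref{tails}). The last sentence of Theorem \ref{main} thus follows from the others.

Let $F_k=f(y,T_k)Y_k$. We test the equation of $T_k$ with $\zeta_RT_k$ and let $R\to\infty$:
\begin{equation}\label{energy}
\int_\Omega|\nabla T_k|^2+\int_\Omega V_k\,g(T_k)T_k=\int_\Omega F_kT_k\le C.
\end{equation}
By (\ref{energy}) and elliptic estimates, along a subsequence, $T_k\to T$ weakly in $H^1(\Omega)$ and in $C^1_{loc}(\Omega)$, $Y_k\to Y$ in $C^1_{loc}(\overline\Omega)$, and the numbers $Y_k(-\infty)$ converge. Together with (\ref{tails}) and the bound $T_k\le\overline T$, this gives (\ref{cv1}).

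The pair $(T,Y)$ solves (\ref{sys}) with $V=0$, and satisfies $\partial_nY=0$ and (\ref{tails}). Since $\max_{\overline\omega}T_k(0,\cdot)\ge C^{-1}$, Lemma \ref{lhar} shows that $T>0$ in $\Omega$. We also have $C^{-1}\le Y\le1$, and $Y<1$ by the strong maximum principle.

Suppose that $T$ satisfies its boundary condition in (\ref{bc}) in the weak sense. As $T$ is bounded and $q$ and $g$ are of class $C^1$ (or $q=\infty$), elliptic regularity then bounds $T$ in $W^{2,p}((x,x+1)\times\omega)$, uniformly in $x$, for each $p<\infty$. Since $T(-\infty,\cdot)=0$, interpolation gives $T_x(-\infty,\cdot)=0$, and $(T,Y)$ is a front.

\subsection{The boundary condition}

In case (R), let $\varphi\in C_c^\infty(\overline\Omega)$. The functions $v_k=\int_\R g(T_k)\varphi\,dx$ converge weakly in $H^1(\omega)$ to $\int_\R g(T)\varphi\,dx$. By Lemma \ref{llayer}$(a)$,
\begin{equation}\label{losslim}
\int_\Omega V_k\,g(T_k)\varphi\to\int_{\partial\Omega}q\,g(T)\varphi.
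\end{equation}
The other terms of the weak formulation pass to the limit directly. With $F=f(y,T)Y$, we obtain the weak form of (\ref{bc}):
$$\int_\Omega\nabla T\cdot\nabla\varphi+\int_{\partial\Omega}q\,g(T)\varphi=\int_\Omega\big((c-u)T_x+F\big)\varphi.$$

In case (D), let $\zeta\in C_c^\infty(\R)$ and $v_k=\int_\R T_k\zeta\,dx$. Since $g(s)\ge s$, (\ref{energy}) bounds $\int_\omega V_kv_k^2$. By Lemma \ref{llayer}$(b)$, $\int_\R T\zeta\,dx\in H^1_0(\omega)$. As $\zeta$ is arbitrary, $T=0$ on $\partial\Omega$. In both cases, $(T,Y)$ is a front.

\subsection{Strong convergence of the temperatures}

The function $T\in H^1(\Omega)$ satisfies
$$\int_\Omega|\nabla T|^2+\int_{\partial\Omega}q\,g(T)T=\int_\Omega FT.$$
By (\ref{cv1}), $\int F_kT_k\to\int FT$. In case (R), the proof of (\ref{losslim}), applied to $g(T_k)T_k\zeta_R$, shows that $\liminf\int_\Omega V_kg(T_k)T_k\ge\int_{\partial\Omega}qg(T)T$. In case (D) we only use that this term is nonnegative. Thus (\ref{energy}) gives $\limsup\|\nabla T_k\|_2\le\|\nabla T\|_2$. Since $T_k\to T$ in $L^2(\Omega)$, the convergence is strong in $H^1(\Omega)$.

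We now prove the uniform convergence. In case (R), (\ref{trace}) and the trace inequality in $W^{1,1}(\omega)$ give $\int_\Omega V_k|\varphi|\le C\|\varphi\|_{W^{1,1}(\Omega)}$ for $\varphi\in C_c^\infty(\overline\Omega)$. Therefore
$$\Big|\int_\Omega\nabla T_k\cdot\nabla\varphi\Big|=\Big|\int_\Omega\big(F_k-V_kg(T_k)\big)\varphi-\int_\Omega(c_k-u)T_k\varphi_x\Big|\le C\|\varphi\|_{W^{1,1}(\Omega)}.$$
By the Hahn--Banach theorem, $\int_\Omega\nabla T_k\cdot\nabla\varphi=\int_\Omega(b_k\varphi+\mathbf b_k\cdot\nabla\varphi)$, with $b_k$ and $\mathbf b_k$ bounded in $L^\infty(\Omega)$. The $W^{1,p}$ estimates for this conormal problem bound $T_k$ in $W^{1,p}((x,x+1)\times\omega)$, uniformly in $x$ and $k$, for all $p<\infty$. Hence $T_k$ is bounded in $C^{0,\gamma}(\overline\Omega)$ for all $\gamma<1$. By (\ref{cv1}) and interpolation, it converges in each of these spaces.

In case (D), $T$ is globally Lipschitz and vanishes on $\partial\Omega$. If $\mathrm{dist}(X,\partial\Omega)\le r\le1$, then (\ref{lmp}) gives
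$$T_k(X)+T(X)\le Cr^{-d}\|T_k-T\|_{L^1(\Omega)}+Cr.$$
On the rest of $\Omega$, $T_k\to T$ uniformly, by the local convergence and (\ref{tails}). So $\limsup\|T_k-T\|_\infty\le Cr$ for every $r$. This ends the proof of Theorem \ref{main}. $\Box$

\subsection{Proof of Corollary \ref{cor}}

A front for the loss $(0,q)$ has a positive speed by Lemma \ref{lfuel}. It then satisfies (\ref{class}) for some $\kappa$, and $c\ge c_q^*$ by Theorem \ref{apriori}.

Conversely, let $c>0$ with $c\ge c_q^*$. Take $0\le\chi\in C_c^\infty(0,1)$ with integral $1$. For large $k$, set $\varepsilon_k=1/k$,
$$V_k(\sigma-sn(\sigma))=k\,q(\sigma)\chi(ks)\quad\mbox{in }\omega_k,$$
and $V_k=0$ elsewhere. If $q=\infty$, we replace $q(\sigma)$ by $k$ in this formula. Then (R) or (D) holds. By Theorem \ref{speeds}, $\mu_k(0,1)<0$ for large $k$, and $c_k:=\max(c,c_k^*)+1/k$ tends to $c$.

Let $\overline T$ be the bound of Lemma \ref{lsup} for these speeds; it does not depend on $g$. Choose $\tilde g$ satisfying our hypotheses, equal to $g$ on $[0,\overline T]$ and to $s$ for large $s$. Theorem \ref{known} gives fronts for $\tilde g$ and the losses $(V_k,0)$, with speeds $c_k$. Their temperatures do not exceed $\overline T$, so they are also fronts for $g$. Theorem \ref{main} now provides a front with speed $c$ for the loss $(0,q)$. $\Box$

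\section{A necessary and sufficient condition for linear losses}\label{s5}

\subsection{Transfer of the boundary condition}

\begin{lemma}\label{ltrans}
Let $q$ be finite. For $i=1,2$, assume that
$$-\Delta v_k^i+V_kv_k^i=h_k^i\ \mbox{ in }\Omega,\qquad\partial_nv_k^i=0\ \mbox{ on }\partial\Omega,$$
with $v_k^i\rightharpoonup v^i$ in $H^1_{loc}(\overline\Omega)$ and $h_k^i\rightharpoonup h^i$ in $L^2_{loc}(\overline\Omega)$. Assume that $v^1$ is positive and of class $C^1$ on $\overline\Omega$, with $-\Delta v^1=h^1$ and $\partial_nv^1+qv^1=0$. Then $-\Delta v^2=h^2$ and $\partial_nv^2+qv^2=0$ in the weak sense.
\end{lemma}

\pf Let $\xi\in C_c^1(\overline\Omega)$ and $\varphi=\xi/v^1$. We test the equation of $v_k^2$ with $v_k^1\varphi$ and that of $v_k^1$ with $v_k^2\varphi$. The terms containing $V_k$ cancel in the difference:
$$\int_\Omega\big(v_k^1\nabla v_k^2-v_k^2\nabla v_k^1\big)\cdot\nabla\varphi=\int_\Omega\big(h_k^2v_k^1-h_k^1v_k^2\big)\varphi.$$
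By Rellich's theorem we can pass to the limit, and the result can be written
$$\int_\Omega\nabla v^2\cdot\nabla\xi-\int_\Omega h^2\xi=\int_\Omega\nabla v^1\cdot\nabla(v^2\varphi)-\int_\Omega h^1v^2\varphi.$$
By the problem satisfied by $v^1$, the right-hand side equals $-\int_{\partial\Omega}qv^2\xi$. $\Box$

\subsection{Proof of Theorem \ref{iff}}

We regard the eigenfunctions as functions on $\Omega$ which do not depend on $x$. By Lemma \ref{leig}, $\mu_k(\lambda,\theta)$ is bounded and $\phi_k^{\lambda,\theta}$ is bounded in $H^1(\omega)$.

Assume that $\phi_k^{0,0}\to\phi_q^{0,0}$. Passing to the limit in (\ref{eig}) inside $\omega$, we get $\mu_k(0,0)\to\mu_q(0,0)$. So Lemma \ref{ltrans} applies with $v_k^1=\phi_k^{0,0}$. Take first $v_k^2=\phi_k^{\lambda,\theta}$, along any subsequence for which this function converges weakly and $\mu_k(\lambda,\theta)$ converges. The limit is a nonnegative normalized eigenfunction for the loss $(0,q)$, hence the principal one. Thus $\mu_k\to\mu_q$ locally uniformly, and $c_k^*\to c_q^*$ as in Section \ref{s23}.

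Section \ref{s41} now applies to any fronts with speeds $c_k\to c>0$, and gives a limit $(T,Y)$ in the sense of (\ref{cv1}). We use Lemma \ref{ltrans} again, with $v_k^2=T_k$ and $h_k^2=(c_k-u)\partial_xT_k+F_k$. It shows that $T$ satisfies the Robin condition, so that $(T,Y)$ is a front. This proves $(a)$.

Under the hypothesis of $(b)$, we have $c>0$ by Lemma \ref{lfuel}, and the $T_k$ are uniformly bounded by Lemma \ref{lsup}. Testing their equation with $\zeta_RT_k$ bounds them in $H^1_{loc}(\overline\Omega)$. Their limit $T$ is positive on $\overline\Omega$ by the Hopf lemma. We may thus apply Lemma \ref{ltrans} with $v_k^1=T_k$ and $v_k^2=\phi_k^{0,0}$. Every weak limit point of $\phi_k^{0,0}$ is a nonnegative normalized eigenfunction of the Robin Laplacian, hence equals $\phi_q^{0,0}$. This proves $(b)$. $\Box$

\end{document}
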